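\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hD}{\widehat{\mathbb{D}}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\hS}{\widehat{\mathfrak{S}}}
\newcommand{\HH}{\widetilde{\bf H}_{\kappa}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KZ}{\mathsf{KZ}}
\newcommand{\bR}{\overline{R}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The Rational qKZ Equation and the Hecke Algebra:\\
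Classification of Subsystems and Special Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the subsystems, over the field of rational functions, of the rational
quantum Knizhnik--Zamolodchikov equation on a tensor power of the vector
representation of $gl_N$. The step $\kappa$ and the diagonal twist are arbitrary.
If $1/\kappa\notin\Z$, the subsystems correspond to the quotients of a module over
a finite Hecke algebra. This gives the composition factors of the equation and the
list of all solutions which are rational up to a scalar factor. If $1/\kappa\in\Z$,
the equation has a fundamental system of such solutions.
\end{abstract}

\section{Introduction}

Let $V=\C^N$ and $g=\operatorname{diag}(p_1,\dots,p_N)\in GL_N$. Set
$R(a)=(a+P)/(a+1)$, where $P$ exchanges the factors of $V\otimes V$. The rational
version of the quantum Knizhnik--Zamolodchikov (qKZ) equation of Frenkel and
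Reshetikhin \cite{FR}, with step $\kappa\in\C^\times$ and twist $g$, reads
\begin{multline}\label{eq:qKZ}
G(z-\kappa e_m)=R_{m,m-1}(z_m-z_{m-1}-\kappa)\cdots R_{m,1}(z_m-z_1-\kappa)\\
\times g_m\,R_{m,n}(z_m-z_n)\cdots R_{m,m+1}(z_m-z_{m+1})\,G(z)
\qquad(1\le m\le n).
\end{multline}
Here $G$ is a $V^{\otimes n}$-valued function of $z=(z_1,\dots,z_n)$, and
$e_1,\dots,e_n$ is the standard basis of $\C^n$.

In \cite{KNST} Kakei, Nishizawa, Saito and Takeyama proved that the
$\Sy_n$-module of shifted singular polynomials is isomorphic to Dunkl's module of
singular polynomials \cite{D1,D2}. From it they obtained, for $g=1$ and certain
negative rational $\kappa$, solutions $G=KF$ with $K$ a product of gamma functions
and $F$ a polynomial. The solutions of level one are related to extended Joseph
polynomials and to Selberg type integrals \cite{DZ,RTVZ}. Each of these solutions
spans a \emph{subsystem} of rank one, where a subsystem means a subspace of
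$\C(z)\otimes V^{\otimes n}$ preserved by the equation. Subsystems of higher rank,
the quantized conformal blocks, were found by Mukhin and Varchenko \cite{MV1}.
These works construct particular solutions and subsystems. In characteristic $p$
all solutions of a first family of examples are described in \cite{MV2}, but we
know of no classification over $\C$.

In this article we give such a classification for all $n$, $N$, $\kappa$ and $g$.
By Schur--Weyl duality the equation splits into blocks. They are labelled by tuples
$\mu=(\mu^1,\dots,\mu^r)$ of partitions of total size $n$, one partition for each
eigenvalue of $g$. Put $n_b=|\mu^b|$ and $q=\exp(-2\pi\sqrt{-1}/\kappa)$.
Our results are the following.
\begin{enumerate}
\item[(a)] If $1/\kappa\notin\Z$, the subsystems of the block $\mu$ are in bijection
with the quotients of a module over the Hecke algebra
$H_q(\Sy_{n_1}\times\dots\times\Sy_{n_r})$. This module has the composition factors
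of a Specht module. The bijection comes from a fully faithful functor, so it also
describes the subsystems of the whole equation (Theorem~\ref{thm:main}).
\item[(b)] If moreover $g=1$, then in each block every subsystem of the differential
KZ equation is the scaling limit of exactly one subsystem of the qKZ equation
(Theorem~\ref{thm:scaling}).
\item[(c)] If $1/\kappa\notin\Z$, every solution which is a scalar function times a
rational one comes from shifted singular polynomials, either directly or through
the symmetry $\kappa\to-\kappa$ (Theorem~\ref{thm:rank-one}).
\item[(d)] If $1/\kappa\in\Z$, there is a fundamental system of solutions each of
which is an exponential times a polynomial, multiplied by $K$ when $\kappa<0$
(Theorem~\ref{thm:integer}).
\end{enumerate}
Thus the main theorem of \cite{KNST} is extended from special subsystems of rank
one to all subsystems and all twists, and its converse is established.

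Following Cherednik \cite{C}, we realize the equation as a localization of a module
over the degenerate double affine Hecke algebra. Results of Suzuki \cite{Suzuki},
Bezrukavnikov--Etingof \cite{BE} and Ginzburg--Guay--Opdam--Rouquier \cite{GGOR}
attach a Hecke algebra module to the same object. A comparison of the two
constructions classifies the subsystems which are compatible with permutations of
the variables. In \cite{KNST} this compatibility, the exchange relation, is imposed
from the start. The key new point is that it holds automatically when
$1/\kappa\notin\Z$ (Proposition~\ref{prop:exchange}).

Let us mention the work closest to (d). Its differential counterpart for $g=1$ is
the polynomiality of the solutions of the KZ equation at integer coupling, for which
Felder and Veselov \cite{FV} gave explicit formulas. Scalar difference operators of
Macdonald type at integer coupling were treated by Chalykh \cite{Cha}. Our proof
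adapts to the difference setting the vector valued quasi-invariants of Berest and
Chalykh \cite{BC} and their use of category $\cO$.

The paper is arranged as follows. Section~\ref{sec:algebra} compares the two
localizations. In Section~\ref{sec:qKZ} we pass from the equation to difference
modules and prove that the exchange relations are automatic. Subsystems are
classified in Section~\ref{sec:subsystems}, and special solutions in
Section~\ref{sec:solutions}.

\section{The degenerate double affine Hecke algebra}\label{sec:algebra}

We fix $n\ge2$ and write $\F=\C(z_1,\dots,z_n)$ and $a_i=z_i-z_{i+1}$. If $v\ne0$ is
a vector with entries in $\F$, then
$v(\lambda z)=\lambda^d(v_0(z)+O(\lambda^{-1}))$ as $\lambda\to\infty$, with
$v_0\neq0$. We call $d$ the \emph{degree} and $v_0$ the \emph{leading term} of $v$.
Note that $q=1$ if and only if $1/\kappa\in\Z$.

\subsection{Induced modules}

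Let $\hS_n=\Z^n\rtimes\Sy_n$. Denote by $x_1,\dots,x_n$ the basis of $\Z^n$, by
$s_{ij}$ the transpositions, and put $s_i=s_{i,i+1}$ and
$\omega=x_ns_{n-1}\cdots s_1$. Then
\begin{equation}\label{eq:x}
x_m=s_m\cdots s_{n-1}\,\omega\,s_1\cdots s_{m-1}.
\end{equation}
The group $\hS_n$ acts on $\F$: the subgroup $\Sy_n$ permutes the variables and
$x_m(f)(z)=f(z-\kappa e_m)$. In particular $\omega(z_1)=z_n-\kappa$ and
$\omega(z_j)=z_{j-1}$ for $j>1$. All representations of $\hS_n$ below are finite
dimensional.

\begin{definition}
The algebra $\HH$ is generated by $\C[z]$ and $\C\hS_n$, subject to
\[
s_if=s_i(f)s_i+\frac{f-s_i(f)}{a_i},\qquad \omega f=\omega(f)\,\omega\qquad(f\in\C[z]).
\]
\end{definition}

This is the algebra of \cite{KNST}, where $z_j$ is called $u_j$. The elements of
$\hS_n$ form a basis of it over $\C[z]$. By \cite{Suzuki}, with the indices reversed,
the elements $y_i=x_i^{-1}\bigl(z_i-\sum_{k>i}s_{ik}\bigr)$ commute, are permuted by
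$\Sy_n$, and satisfy
\begin{equation}\label{eq:rational}
[y_i,x_j]=-s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=\kappa+\sum_{k\ne i}s_{ik}.
\end{equation}
Moreover $x_j$, $y_j$ and $\Sy_n$ generate a rational Cherednik algebra
${\bf H}_\kappa$, and $\HH$ is obtained from it by inverting the $x_j$. We regard the
$y_j$ as raising operators and the $-x_j/\kappa$ as lowering operators. The parameter
$c$ of \cite{BEG,BE} is then $-1/\kappa$.

For a representation $U$ of $\hS_n$ set $I(U)=\HH\otimes_{\C\hS_n}U=\C[z]\otimes U$.

\begin{lemma}\label{lem:leading}
The group $\hS_n$ preserves the degree in $I(U)$. On leading terms $x_j$ acts as
$1\otimes x_j$, and $y_j$ acts as $z_j\otimes x_j^{-1}$. In particular the map
$\C[y]\otimes U\to I(U)$, $f\otimes u\mapsto f(y)u$, is bijective.
\end{lemma}

\begin{proof}
On leading terms $s_i$ and $\omega$ act by the corresponding permutation of the
variables, tensored with their action on $U$. Now use \eqref{eq:x} and the definition
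of $y_j$.
\end{proof}

Let $\Sy_\xi\subset\Sy_n$ be the stabilizer of $\xi\in(\C^\times)^n$, and let $\tau$
be an irreducible representation of $\Sy_\xi$. Let $x_j$ act on $\tau$ by $\xi_j$,
and denote by $U(\xi,\tau)$ the representation of $\hS_n$ induced from
$\Z^n\rtimes\Sy_\xi$. As $\xi$ runs over representatives of the $\Sy_n$-orbits, these
are exactly the irreducible representations of $\hS_n$. We choose the representatives
so that $\Sy_\xi$ is a Young subgroup.

\subsection{The Knizhnik--Zamolodchikov functor}

Let $\cO$ be the category of finitely generated $\HH$-modules on which the $x_j$ act
locally finitely. Each object is a quotient of some $I(U)$, so it is finitely
generated over $\C[z]$ and over $\C[y]$. The generalized eigenvalues of
$(x_1,\dots,x_n)$ give a decomposition $\cO=\bigoplus_\xi\cO_\xi$ over the orbits.
By restriction to ${\bf H}_\kappa$, the category $\cO_\xi$ is identified with the
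category of ${\bf H}_\kappa$-modules which are finitely generated over $\C[y]$ and
locally finite over $\C[x]$, with generalized eigenvalues in $\Sy_n\xi$.

Denote by $\cO(\Sy_\xi)$ the usual category $\cO$ for the rational Cherednik algebra
of $(\Sy_\xi,\C^n)$ with $c=-1/\kappa$, and by $\Delta(\tau)$ its standard modules.
Let $H_q(\Sy_\xi)$ be the Hecke algebra with the relations $(T_i-1)(T_i+q)=0$. We use
the following known results.
\begin{enumerate}
\item[(O1)] For $M\in\cO_\xi$ let $M_\xi$ be the generalized $\xi$-eigenspace. It
carries the structure of an object of $\cO(\Sy_\xi)$, in which $\Sy_\xi$ acts as in
$M$ and the lowering operators are $(\xi_j-x_j)/\kappa$. The functor $M\mapsto M_\xi$
is an equivalence \cite[Theorem 3.2 and the proof of Corollary 3.3]{BE}.
\item[(O2)] The objects of $\cO(\Sy_\xi)$ have finite length, and the classes of the
$\Delta(\tau)$ span its Grothendieck group. Monodromy defines an exact functor $\KZ$
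to the finite dimensional $H_q(\Sy_\xi)$-modules. It becomes an equivalence on the
quotient of $\cO(\Sy_\xi)$ by its kernel \cite[Section 2 and Theorem 5.14]{GGOR}.
\item[(O3)] If $q=1$, then $\cO(\Sy_\xi)$ is semisimple and its simple objects are the
$\Delta(\tau)$ \cite[Section 2]{BEG}.
\end{enumerate}
The module $\mathsf S(\tau):=\KZ(\Delta(\tau))$ is the monodromy representation of the
differential KZ connection with values in $\tau$. It depends holomorphically on $c$
and equals $\tau$ at $c=0$. Hence it has the same character, and the same composition
factors, as the Specht module labelled by $\tau$ (cf.\ \cite[Section 6]{GGOR}).

Let $\mathcal H$ be the direct sum over the orbits of the categories of finite
dimensional $H_q(\Sy_\xi)$-modules. Define $\mathsf K:\cO\to\mathcal H$ by
$\mathsf K(M)=\KZ(M_\xi)$ for $M\in\cO_\xi$. The spaces $\Hom(I(U(\xi,\tau)),M)$ and
$\Hom(\Delta(\tau),M_\xi)$ are both naturally equal to
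$\Hom_{\Sy_\xi}\bigl(\tau,\bigcap_j\ker(x_j-\xi_j)\bigr)$. Therefore
\begin{equation}\label{eq:standard}
I(U(\xi,\tau))_\xi\simeq\Delta(\tau),\qquad
\mathsf K(I(U(\xi,\tau)))\simeq\mathsf S(\tau).
\end{equation}

\subsection{Localization in the variables $z$}

Let $\hD=\bigoplus_{w\in\hS_n}\F[w]$ be the crossed product, in which
$[w]f=w(f)[w]$. Put $\sigma_i=[s_i]$ and $t_m=[x_m]$. The subalgebra
$\D=\F[t_1^{\pm1},\dots,t_n^{\pm1}]$ is the algebra of difference operators. The
polynomial representation of \cite{C,KNST} gives a homomorphism $\HH\to\hD$,
\begin{equation}\label{eq:embedding}
z_j\mapsto z_j,\qquad s_i\mapsto\sigma_i+a_i^{-1}(1-\sigma_i),\qquad
\omega\mapsto[\omega].
\end{equation}
The image of $w\in\hS_n$ is a nonzero multiple of $[w]$ plus terms which are lower in
the Bruhat order. Hence $\F\otimes_{\C[z]}\HH\simeq\hD$, and
\[
L(M):=\F\otimes_{\C[z]}M=\hD\otimes_{\HH}M
\]
is an exact functor from $\cO$ to $\hD$-modules. We abbreviate $L(I(U))$ to $L(U)$.

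\begin{theorem}\label{thm:equivariant}
There is an exact, fully faithful functor $\Theta$ from $\mathcal H$ to
$\hD$-modules such that $L\simeq\Theta\circ\mathsf K$. Every $\hD$-submodule of
$\Theta(X)$ equals $\Theta(X')$ for a unique submodule $X'\subset X$. If $X$ is an
$H_q(\Sy_\xi)$-module, then $\dim_\F\Theta(X)=[\Sy_n:\Sy_\xi]\dim X$.
\end{theorem}

\begin{proof}
For $M\in\cO_\xi$ we have $\dim_\F L(M)=[\Sy_n:\Sy_\xi]\dim\mathsf K(M)$. Indeed, both
sides are additive, they agree on the modules $I(U(\xi,\tau))$ by
\eqref{eq:standard}, and these modules span the Grothendieck group. So $L$ and
$\mathsf K$ have the same kernel. By (O1) and (O2), $L$ factors through an exact
functor $\Theta$ on $\mathcal H$. It kills no nonzero object, hence it is faithful and
distinguishes subobjects.

Let $E\subset L(M)$ be a $\hD$-submodule. Its preimage $M'$ in $M$ is an
$\HH$-submodule, and $E=L(M')$ because denominators can be cleared. Thus
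$E=\Theta(\mathsf K(M'))$. Finally, the graph of a $\hD$-linear map
$\Theta(X)\to\Theta(Y)$ is $\Theta(Z)$ for some $Z\subset X\oplus Y$. The projection
$Z\to X$ is an isomorphism since its image under $\Theta$ is one. So $Z$ is the graph
of a morphism, and $\Theta$ is full.
\end{proof}

\section{The rational qKZ equation}\label{sec:qKZ}

\subsection{Difference modules associated with the equation}

As in \cite{KNST}, put
\[
K(z)=\prod_{i<j}\frac{\Gamma(-(z_i-z_j-1)/\kappa)}{\Gamma(-(z_i-z_j+1)/\kappa)},
\qquad \bR(a)=\frac{a+P}{a-1}.
\]
Then $G=KF$ solves \eqref{eq:qKZ} if and only if $F$ solves the \emph{normalized
equation}, in which $R$ is replaced by $\bR$. We write it as
\begin{equation}\label{eq:normalized}
F(z-\kappa e_m)=A_m(z)F(z)\qquad(1\le m\le n).
\end{equation}
Both equations make sense for functions with values in $U^*$, where $U$ is any
representation of $\hS_n$, if we set
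\[
P_{ij}=-s_{ij}^{\,\mathrm t},\qquad g_m=x_m^{\mathrm t}.
\]
Here ${}^{\mathrm t}$ denotes the transpose. We refer to \eqref{eq:normalized} in this
generality as $\mathrm{qKZ}(U)$. The original case is $U=(V^{\otimes n})^*$.

\begin{definition}
A \emph{subsystem} of $\mathrm{qKZ}(U)$ is an $\F$-subspace $E\subset\F\otimes U^*$
such that $A_m(z)E(z)=E(z-\kappa e_m)$ for all $m$. Its \emph{rank} is $\dim_\F E$.
The equation is \emph{irreducible} if its only subsystems are $0$ and
$\F\otimes U^*$.
\end{definition}

The equations \eqref{eq:qKZ} and \eqref{eq:normalized} have the same subsystems,
since their coefficient matrices differ by scalar factors.

Set $r_{ij}(a)=(a-s_{ij})/(a-1)\in\operatorname{End}U$. By \eqref{eq:embedding} we
have $\sigma_i=(a_i-1)^{-1}(a_is_i-1)$. So $\hD$ acts on $v\in L(U)=\F\otimes U$ by
\begin{equation}\label{eq:sigma}
\sigma_iv=r_{i,i+1}(a_i)s_i\cdot v^{s_i},\qquad[\omega]v=\omega\cdot v^{\omega},
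\end{equation}
where $v^w$ is obtained by applying $w$ to the coefficients of $v$. Substitute this in
\eqref{eq:x} and move the elements of $\hS_n$ to the middle. The result is
\begin{multline}\label{eq:t}
(t_mv)(z)=r_{m,m+1}(z_m-z_{m+1})\cdots r_{m,n}(z_m-z_n)\,x_m\\
\times r_{m,1}(z_m-z_1-\kappa)\cdots r_{m,m-1}(z_m-z_{m-1}-\kappa)\,v(z-\kappa e_m).
\end{multline}
The matrix in \eqref{eq:t} is the transpose of $A_m(z)$. Hence we obtain

\begin{lemma}\label{lem:dictionary}
The map $E\mapsto E^\perp$ is an order reversing bijection from the subsystems of
$\mathrm{qKZ}(U)$ to the $\D$-submodules of $L(U)$. The solutions of
$\mathrm{qKZ}(U)$ are the $\D$-linear maps from $L(U)$ to the space of meromorphic
functions. A solution $F$ commutes with $\sigma_i$ if and only if it satisfies the
exchange relation
\begin{equation}\label{eq:exchange}
F(\dots,z_{i+1},z_i,\dots)=-P_{i,i+1}\bR_{i,i+1}(z_i-z_{i+1})F(z).
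\end{equation}
\end{lemma}

Let $U\otimes\mathrm{sgn}$ be obtained from $U$ by changing the sign of every $s_i$
and keeping the $x_j$. The identity $R(-a)=(a-P)/(a-1)$ gives the following symmetry.

\begin{lemma}\label{lem:mirror}
A $U^*$-valued function $G(z)$ solves \eqref{eq:qKZ} with step $\kappa$ if and only if
$G(-z)$ solves $\mathrm{qKZ}(U\otimes\mathrm{sgn})$ with step $-\kappa$.
\end{lemma}

Now we describe the blocks. Let $\pi_1,\dots,\pi_r$ be the distinct eigenvalues of $g$
and $V_1,\dots,V_r$ the eigenspaces. Under $\prod_bGL(V_b)$ we have
$V^{\otimes n}=\bigoplus_\mu L_\mu\otimes N_\mu$. Here $\mu=(\mu^1,\dots,\mu^r)$ has
total size $n$, the partition $\mu^b$ has at most $\dim V_b$ rows, and $L_\mu$ is the
irreducible module of highest weight $\mu$. The operators $P_{ij}$ and $g_m$ act on
the factors $N_\mu$ only. Put $n_b=|\mu^b|$, and let $\xi$ consist of $n_1$ entries
$\pi_1$, followed by $n_2$ entries $\pi_2$, and so on. By Schur--Weyl duality
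\begin{equation}\label{eq:block}
N_\mu=U(\xi,\tau_\mu)^*,
\end{equation}
where $\tau_\mu$ is the irreducible representation of
$\Sy_\xi=\prod_b\Sy_{n_b}$ labelled by the conjugate partitions $(\mu^b)'$. The
conjugation is due to the sign in $P_{ij}=-s_{ij}^{\,\mathrm t}$. We call the equation
with values in $N_\mu$ the \emph{block} $\mu$.

\subsection{The exchange relations}

First we treat two variables. Let $k$ be a field containing $\C$, and let $U$ be a
representation of $\hS_2=\langle s,x_1,x_2\rangle$. Put $r(a)=(a-s)/(a-1)$. The
formulas \eqref{eq:sigma} and \eqref{eq:t} for $n=2$ define an action of $\hS_2$ on
$\overline L(U)=k(a)\otimes U$:
\begin{gather}
(\sigma v)(a)=r(a)s\,v(-a),\notag\\
(t_1v)(a)=r(a)x_1v(a-\kappa),\qquad(t_2v)(a)=x_2\,r(-a-\kappa)v(a+\kappa).
\label{eq:two}
\end{gather}

\begin{lemma}\label{lem:two}
Suppose that $1/\kappa\notin\Z$, and let $U$, $U'$ be irreducible representations of
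$\hS_2$.
\begin{enumerate}
\item[\rm(i)] No nonzero proper $k(a)$-subspace of $\overline L(U)$ is stable under
$t_1$.
\item[\rm(ii)] A $k(a)$-linear map $\varphi:\overline L(U)\to\overline L(U')$ which
commutes with $t_1$ and $t_2$ also commutes with $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. There are two kinds of irreducible
representations. Either $\dim U=1$, $x_1=x_2$ and $s=\pm1$; or $U$ has a basis
$u_1,u_2$ exchanged by $s$, in which $x_1=\operatorname{diag}(\xi_1,\xi_2)$ and
$x_2=\operatorname{diag}(\xi_2,\xi_1)$ with $\xi_1\neq\xi_2$.

(i) Let $\dim U=2$. A stable line is spanned by a polynomial vector $v=(v_1,v_2)$ with
coprime entries such that
\[
(a-s)x_1\,v(a-\kappa)=f(a)v(a).
\]
Since the entries of $v(a)$ are coprime, $f$ is a polynomial. Since those of
$v(a-\kappa)$ are coprime, $f$ divides $\det((a-s)x_1)=\xi_1\xi_2(a^2-1)$. Comparing
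leading terms, we see that $\deg f=1$ and that the leading coefficient of $v$ is an
eigenvector of $x_1$. By symmetry we may take it to be $u_1$. Then
$f=\xi_1(a\pm1)$, $v_1$ is monic of some degree $d$, and $\deg v_2<d$. The first
component of the equation is
\[
\xi_1a\,v_1(a-\kappa)-\xi_2v_2(a-\kappa)=\xi_1(a\pm1)v_1(a).
\]
The coefficient of $a^d$ gives $-d\kappa=\pm1$, contrary to the assumption.

(ii) Let $\varphi\ne0$. Its leading coefficient at $a=\infty$ intertwines the actions
of $x_1$ and $x_2$. So $U$ and $U'$ have a common joint eigenvalue, and they are of
the same kind.

If the dimension is two, then $U\simeq U'$, and we identify them. The matrix
$\varphi(a)$ is conjugate to $\varphi(a-\kappa)$. Hence its characteristic polynomial
has coefficients in $k$, and there is an eigenvalue $\lambda\in k$. By (i) we get
$\ker(\varphi-\lambda)=\overline L(U)$, so that $\varphi=\lambda$ commutes with
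$\sigma$.

If the dimension is one, let $s$ act on $U$, $U'$ by the signs $\epsilon$,
$\epsilon'$. Then $\varphi$ is a rational function with
\[
\frac{\varphi(a-\kappa)}{\varphi(a)}=\frac{a-\epsilon}{a-\epsilon'}.
\]
Its degree $d$ therefore satisfies $d\kappa=\epsilon-\epsilon'$. If
$\epsilon=\epsilon'$, then $d=0$. Otherwise $d=\pm2/\kappa$, which is odd because
$1/\kappa\notin\Z$. In both cases $\epsilon\epsilon'(-1)^d=1$, and this says that
$\sigma\varphi\sigma$ has the same leading term as $\varphi$. The difference
$\varphi-\sigma\varphi\sigma$ commutes with $t_1$ and $t_2$, and cannot have degree
$d$. So it is zero.
\end{proof}

\begin{proposition}\label{prop:exchange}
Suppose that $1/\kappa\notin\Z$ and $M,M'\in\cO$. Then every $\D$-linear map
$L(M)\to L(M')$ is $\hD$-linear.
\end{proposition}

\begin{proof}
Fix $i$. Conjugation by $\sigma_i$ is an involution of $\Hom_\D(L(M),L(M'))$, and we
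have to show that its $(-1)$-eigenspace vanishes. This eigenspace is a left exact
functor in each of $M$ and $M'$. So we may assume that both modules are simple. Then
$M$ is a quotient of $I(U)$ for an irreducible $U$, and similarly for $M'$. The $x_j$
are diagonalizable on $U$.

We let all variables tend to infinity while $a=z_i-z_{i+1}$ stays finite. Put
$b=z_i+z_{i+1}$, and regard $\F$ as the field of rational functions in $b$ and $z_j$
$(j\ne i,i+1)$ over $\C(a)$. The functions of nonpositive total degree in these
variables form a discrete valuation ring $\mathfrak o$ with uniformizer $1/b$. Its
residue field is $k(a)$, where $k=\C(z_j/b\mid j\ne i,i+1)$. The elements $s_i$,
$x_i$, $x_{i+1}$ preserve $\mathfrak o$ and multiply $b$ by elements congruent to $1$.
On the residue field they fix $k$ and send $a$ to $-a$, $a-\kappa$, $a+\kappa$
respectively.

In \eqref{eq:t} each factor $r_{m,l}$ with $\{m,l\}\neq\{i,i+1\}$ is congruent to the
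identity modulo $1/b$. The factor with $\{m,l\}=\{i,i+1\}$ is an invertible matrix
over $\C(a)$. Hence the lattice $\Lambda=\mathfrak o\otimes U\subset L(U)$ is stable
under the group generated by $\sigma_i$, $t_i$, $t_{i+1}$. The action on
$\Lambda/b^{-1}\Lambda$ is given by \eqref{eq:two} for the restriction of $U$ to
$\langle s_i,x_i,x_{i+1}\rangle\simeq\hS_2$. This restriction is completely
reducible.

Let $\Lambda_M$ be the image of $\Lambda$ in $L(M)$. It is a stable lattice, and
$\overline\Lambda_M=\Lambda_M/b^{-1}\Lambda_M$ is a quotient of
$\Lambda/b^{-1}\Lambda$. By Lemma~\ref{lem:two}(i), $\overline\Lambda_M$ is a direct
sum of modules $\overline L(U_0)$ with $U_0$ irreducible. The same holds for $M'$.

Suppose that $\varphi\neq0$ is $\D$-linear and anticommutes with $\sigma_i$. Take the
least integer $d$ with $\varphi(\Lambda_M)\subset b^d\Lambda_{M'}$. Then
$b^{-d}\varphi$ induces a nonzero $k(a)$-linear map
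$\overline\Lambda_M\to\overline\Lambda_{M'}$. It commutes with $t_i$ and $t_{i+1}$
and anticommutes with $\sigma_i$. Any nonzero component of it contradicts
Lemma~\ref{lem:two}(ii).
\end{proof}

\begin{remark}
The assumption on $\kappa$ cannot be dropped. For $n=2$, $\kappa=1$, $g=1$ and $P=1$,
the function $F=1/(a_1(a_1+1))$ solves \eqref{eq:normalized} but violates
\eqref{eq:exchange}.
\end{remark}

\section{Subsystems of the rational qKZ equation}\label{sec:subsystems}

In this section we assume that $1/\kappa\notin\Z$.

\subsection{Classification}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] As a functor from $\mathcal H$ to $\D$-modules, $\Theta$ is exact and
fully faithful. Every $\D$-submodule of $\Theta(X)$ equals $\Theta(X')$ for a unique
submodule $X'\subset X$.
\item[\rm(ii)] For any representation $U$ of $\hS_n$, the lattice of subsystems of
$\mathrm{qKZ}(U)$ is isomorphic to the lattice of quotients of $\mathsf K(I(U))$. For
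the equation \eqref{eq:qKZ} on $V^{\otimes n}$ this module is
$\bigoplus_\mu\mathsf S(\tau_\mu)^{\oplus\dim L_\mu}$.
\item[\rm(iii)] The subsystems of the block $\mu$ correspond to the quotients of the
$H_q(\Sy_{n_1}\times\dots\times\Sy_{n_r})$-module $\mathsf S(\tau_\mu)$. A quotient
of dimension $d$ gives a subsystem of rank $d\cdot n!/(n_1!\cdots n_r!)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Full faithfulness follows from Theorem~\ref{thm:equivariant} and
Proposition~\ref{prop:exchange}.

Let $X$ be simple. Then $\Theta(X)$ is a simple $\hD$-module. It is the sum of the
$\Sy_n$-translates of any simple $\D$-submodule, so it is semisimple over $\D$. Since
$\operatorname{End}_\D\Theta(X)=\operatorname{End}X=\C$, it is simple over $\D$.

For general $X$ we argue by induction on the length. Let $E\subset\Theta(X)$ be a
nonzero $\D$-submodule, and let $E_0\subset E$ be a simple one. By the preceding
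paragraph and the Jordan--H\"older theorem, $E_0\simeq\Theta(X_0)$ for a composition
factor $X_0$ of $X$. The inclusion $E_0\to\Theta(X)$ is $\hD$-linear by
Proposition~\ref{prop:exchange}, so $E_0=\Theta(X_1)$ for some $X_1\subset X$. Applying
the induction hypothesis to $E/E_0\subset\Theta(X/X_1)$, we obtain (i).

Parts (ii) and (iii) follow from (i), Lemma~\ref{lem:dictionary},
\eqref{eq:standard}, \eqref{eq:block} and the dimension formula in
Theorem~\ref{thm:equivariant}.
\end{proof}

Let $e$ be the multiplicative order of $q$. Thus $\kappa=\pm e/l$ with $l$ a positive
integer prime to $e$, or $e=\infty$ if $\kappa\notin\mathbb Q$. We refer to
\cite{Mathas} for Specht modules. Their decomposition numbers over $\C$ are computed by
the algorithm of Lascoux, Leclerc and Thibon, as proved by Ariki \cite{Ariki}.

\begin{corollary}\label{cor:irreducible}
The composition factors of the block $\mu$ correspond, with multiplicities, to those of
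the outer tensor product of the Specht modules labelled by
$(\mu^1)',\dots,(\mu^r)'$. The block is irreducible if and only if each of these
Specht modules is irreducible. In particular:
\begin{enumerate}
\item[\rm(i)] the block is irreducible if $e>\max_bn_b$;
\item[\rm(ii)] if $p_1,\dots,p_N$ are pairwise distinct, the equation is irreducible on
every weight space of $V^{\otimes n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The module $\mathsf S(\tau_\mu)$ has the composition factors of the stated tensor
product. In case (i) the Hecke algebra is semisimple, so its Specht modules are
irreducible. In case (ii) the blocks are the weight spaces, and each $\mu^b$ has at
most one row, so $\dim\tau_\mu=1$.
\end{proof}

\subsection{The scaling limit}

Let $\tau$ be an irreducible representation of $\Sy_n$, with $x_j$ acting as $1$. For
$g=1$ these give all the blocks. We have
$A_m=1+\sum_{j\ne m}(1+P_{mj})/(z_m-z_j)$ up to terms of degree at most $-2$. So the
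leading term of a rational solution of $\mathrm{qKZ}(\tau)$ solves the KZ equation
\begin{equation}\label{eq:KZ}
\kappa\frac{\partial F}{\partial z_m}+\sum_{j\ne m}\frac{1+P_{mj}}{z_m-z_j}F=0
\qquad(1\le m\le n).
\end{equation}
A subsystem of \eqref{eq:KZ} is an $\F$-subspace of $\F\otimes\tau^*$ which is stable
under the operators on the left hand side.

For a subspace $E$ of $\F\otimes\tau$ or $\F\otimes\tau^*$, denote by $\lim E$ the
$\F$-span of the leading terms of its vectors. Over the discrete valuation ring of
functions of nonpositive degree, the vectors of nonpositive degree in $E$ form a direct
summand of the standard lattice, and $\lim E$ is spanned by its reduction. Hence
$\dim\lim E=\dim E$, and consequently $\lim(E^\perp)=(\lim E)^\perp$.

\begin{theorem}\label{thm:scaling}
The map $E\mapsto\lim E$ is a rank preserving bijection from the subsystems of
$\mathrm{qKZ}(\tau)$ to the subsystems of \eqref{eq:KZ}.
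\end{theorem}

\begin{proof}
We pass to annihilators. Let $\Delta=\C[z]\otimes\tau$, with the diagonal action of
$\Sy_n$ and the Dunkl operators
\[
\mathcal D_m(f\otimes u)=\kappa\frac{\partial f}{\partial z_m}\otimes u+
\sum_{j\ne m}\frac{f-s_{mj}(f)}{z_m-z_j}\otimes s_{mj}u .
\]
On $\F\otimes\tau$ we have
$\mathcal D_m=\kappa\nabla_m+\sum_{j\ne m}(z_m-z_j)^{-1}(1-s_{mj})$, where $\nabla$ is
the connection dual to \eqref{eq:KZ}. Define $\Phi:\Delta\to I(\tau)$ by
$\Phi(f\otimes u)=f(y)u$; this is a variant of the map $\Phi$ of \cite{KNST}. By
Lemma~\ref{lem:leading} it is bijective and preserves leading terms. By
\eqref{eq:rational} it intertwines $z_j$, $s_i$, $\mathcal D_j$ with $y_j$, $s_i$,
$1-x_j$. So it matches the submodules $M\subset\Delta$ with the submodules of
$I(\tau)$. By Theorem~\ref{thm:main} the spaces $\F\Phi(M)$ are all the
$\D$-submodules of $L(\tau)$.

The operator $\sum_jz_j\mathcal D_j+\sum_{i<j}s_{ij}$ acts in degree $d$ by $\kappa d$
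plus a constant. Therefore every $M$ is graded. Each vector of $\F\Phi(M)$ is a
rational multiple of a vector of $\Phi(M)$, so
\[
\lim\F\Phi(M)=\F M .
\]
This space is $\nabla$-stable. If $\F M=\F M'$, then $\F\Phi(M)$, $\F\Phi(M')$ and
$\F\Phi(M+M')$ have the same dimension, so they coincide. This proves injectivity.

Let $E\subset\F\otimes\tau$ be $\nabla$-stable. The local horizontal sections lying in
$E$ form a subspace of $\mathsf S(\tau)$ which is stable under the pure braid group. It
is then stable under $T_i=(T_i^2-q)/(1-q)$, hence under the whole braid group. This
means that $E$ is $\Sy_n$-stable. So $M=E\cap\Delta$ is a submodule, and $E=\F M$.
\end{proof}

\begin{remark}
The bundle of conformal blocks is a subsystem of \eqref{eq:KZ}, and an explicit
deformation of it was given in \cite{MV1}. In the setting of
Theorem~\ref{thm:scaling}, every subsystem has a deformation of the same rank, and
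this deformation is unique.
\end{remark}

\section{Special solutions to the rational qKZ equation}\label{sec:solutions}

We write $\xi^{-z/\kappa}=\prod_j\xi_j^{-z_j/\kappa}$ for a fixed choice of logarithms,
and $|z|=z_1+\dots+z_n$.

\subsection{Solutions spanning a subsystem of rank one}

Let $\mathcal S\subset\C[z]$ be the joint kernel of the Dunkl operators
$\mathcal D_m$ for the trivial representation. Let $\widetilde{\mathcal S}$ be the
space of vectors fixed by all $x_j$ in $I(\mathrm{triv})=\C[z]$. These are the spaces
of singular and of shifted singular polynomials.

Define a set $\mathcal P(\kappa)$ of partitions of $n$ as follows. It always contains
$(n)$. If $\kappa$ is a negative rational number and $e\ge2$, it also contains the
partitions of $n$ of the form
\[
\bigl(de-1,\,(e-1)^j,\,l\bigr),\qquad d\ge1,\quad j\ge0,\quad1\le l\le e-1 .
\]
It has no other elements. Dunkl \cite{D1,D2} proved that
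$\mathcal S\simeq\bigoplus_{\tau\in\mathcal P(\kappa)}\tau$ as an $\Sy_n$-module, and
$\widetilde{\mathcal S}\simeq\mathcal S$ by \cite[Section 4.1]{KNST}.

\begin{theorem}\label{thm:rank-one}
Suppose that $1/\kappa\notin\Z$.
\begin{enumerate}
\item[\rm(i)] Let $G\neq0$ be a meromorphic solution of \eqref{eq:qKZ} which is a
scalar function times a rational one. Then $G$ takes values in $V_b^{\otimes n}$ for
some $b$. Up to a scalar factor which is $\kappa$-periodic in every variable, it equals
\[
\pi_b^{-|z|/\kappa}K(z)F_0(z)\qquad\text{or}\qquad\pi_b^{-|z|/\kappa}G_0(z),
\]
where $F_0$ is a rational solution of \eqref{eq:normalized} and $G_0$ is a rational
solution of \eqref{eq:qKZ}, both with trivial twist.
\item[\rm(ii)] Let $g=1$ and $2/\kappa\notin\Z_{>0}$. Then the rational solutions of
\eqref{eq:normalized} are polynomials with components in $\widetilde{\mathcal S}$, and
they satisfy \eqref{eq:exchange}. They form the $gl_N$-module $\bigoplus L_{\tau'}$,
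where $\tau\in\mathcal P(\kappa)$ and $\tau_1\le N$.
\item[\rm(iii)] Let $g=1$ and $-2/\kappa\notin\Z_{>0}$. Then the rational solutions of
\eqref{eq:qKZ} are polynomials. They form the $gl_N$-module $\bigoplus L_\mu$, where
$\mu\in\mathcal P(-\kappa)$ has at most $N$ rows.
\end{enumerate}
\end{theorem}

If $2/\kappa\in\Z$, the function $K$ is rational and the two types in (i) coincide. So
the case excluded in (ii) is covered by (iii), and conversely.

\begin{proof}
(i) Let $U=(V^{\otimes n})^*$. The rational factor $v$ of $G$ spans a subsystem of
rank one. By Theorem~\ref{thm:main}, $L(U)/v^\perp\simeq\Theta(X)$ with
$\Sy_\xi=\Sy_n$ and $\dim X=1$. Thus $\xi=(\pi_b,\dots,\pi_b)$ for some $b$. The map
$L(U)\to\Theta(X)$ vanishes on the summands belonging to other orbits, so $v$ takes
values in $V_b^{\otimes n}$.

All $T_i$ act on $X$ by the same scalar, $1$ or $-q$. Hence $X$ is
$\mathsf S(\mathrm{triv})$ or $\mathsf S(\mathrm{sgn})$, and $\Theta(X)$ is
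$L(U(\xi,\mathrm{triv}))$ or $L(U(\xi,\mathrm{sgn}))$. The corresponding scalar
equations have the solutions $\pi_b^{-|z|/\kappa}$ and $\pi_b^{-|z|/\kappa}K^{-1}$.
Composing them with the quotient map and multiplying by $K$, we get a solution of
\eqref{eq:qKZ} which is proportional to $v$ and has one of the stated forms. Its ratio
to $G$ is periodic.

(ii) The rational solutions in the block $\mu=\tau'$ form the space
$\mathrm{Sol}=\Hom_\D(L(\tau),\F)$, and $\F=L(\mathrm{triv})$. This space contains
\[
\Hom_{\HH}(I(\tau),I(\mathrm{triv}))=\Hom_{\Sy_n}(\tau,\widetilde{\mathcal S}).
\]
It is enough to show that $\dim\mathrm{Sol}\le\dim\Hom_{\Sy_n}(\tau,\mathcal S)$.

Let $0\neq F\in\mathrm{Sol}$, with leading term $F^0$. By
Proposition~\ref{prop:exchange}, $F$ satisfies \eqref{eq:exchange}. So $F^0$ is an
$\Sy_n$-equivariant map $\tau\to\F$. It also solves \eqref{eq:KZ}, and therefore it can
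have poles only on the diagonals. Let $F^0=(z_i-z_j)^k(c+O(z_i-z_j))$ with $k<0$ and
$c\ne0$. Equivariance gives $s_{ij}^{\,\mathrm t}c=(-1)^kc$, and \eqref{eq:KZ} gives
$\kappa kc+(1-s_{ij}^{\,\mathrm t})c=0$. Hence $k$ is odd and $2/\kappa=-k$, which is
excluded. Thus $F^0$ is a polynomial.

For an equivariant map, \eqref{eq:KZ} says that the image is killed by the Dunkl
operators. So $F^0\in\Hom_{\Sy_n}(\tau,\mathcal S)$. Taking leading terms embeds the
graded space associated with the degree filtration of $\mathrm{Sol}$ into
$\Hom_{\Sy_n}(\tau,\mathcal S)$. This proves the inequality.

(iii) Apply Lemma~\ref{lem:mirror} to each block, and use the result of (ii) with step
$-\kappa$.
\end{proof}

\begin{example}
Let $g=1$, $n\ge4$ and $\mu=(n-1,1)$, and suppose that $\kappa<0$ and that $e\ge2$
divides $n$. The Specht module has two composition factors, of dimensions $1$ and
$n-2$. By Theorem~\ref{thm:rank-one} the block has no subsystem of rank one, because
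$\mu'\notin\mathcal P(\kappa)$. So shifted singular polynomials give no solution in
this block. Nevertheless it has exactly one nonzero proper subsystem, and its rank is
$n-2$.
\end{example}

\subsection{The case $1/\kappa\in\Z$}

\begin{theorem}\label{thm:integer}
Let $m$ be a positive integer and let $g$ be any diagonal twist. If $\kappa=-1/m$, the
normalized equation \eqref{eq:normalized} has a fundamental system of solutions of the
form
\[
\xi^{-z/\kappa}\times(\text{polynomial}),\qquad\xi\in\{p_1,\dots,p_N\}^n .
\]
If $\kappa=1/m$, the same holds for \eqref{eq:qKZ}. In both cases the equation is a
direct sum of subsystems of rank one.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mirror} it suffices to treat $\mathrm{qKZ}(U)$ with $\kappa=-1/m$ and
$U$ irreducible. Let $E(U)=\F\otimes U$ be the $\hD$-module with the diagonal action
$[w](f\otimes u)=w(f)\otimes wu$. It is an $\HH$-module through \eqref{eq:embedding}.

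\emph{Step 1. The module $E(U)$ is simple and determines $U$.} Choose a basis
$\{u_\nu\}$ of $U$ with $x_ju_\nu=\xi^\nu_ju_\nu$. Over $\D$ the module $E(U)$ is the
direct sum of the lines $\F u_\nu$. Any $\D$-submodule is isomorphic to a sum of such
lines, so it is spanned by joint eigenvectors of the $t_j$. A rational joint
eigenfunction of the shifts is constant. Hence the joint eigenvectors span
$1\otimes U$, and both claims follow.

\emph{Step 2. Quasi-invariants.} For $\alpha=z_j-z_l+k\kappa$ let
$s_\alpha\in\hS_n$ be the reflection in the hyperplane $\alpha=0$. We say that
$f\in\C[z]\otimes U$ satisfies $(C_\alpha)$ if the values of $f$ on this hyperplane are
fixed by $s_\alpha$. Equivalently, $\alpha$ divides $f-[s_\alpha]f$. In that case
$[w]f$ satisfies $(C_{w(\alpha)})$. Put
\[
\Sigma=\{z_j-z_l+k\kappa\mid j<l,\ -m<k\le m\},
\]
and let $Q(U)$ be the $\C[z]$-module of those $f$ which satisfy $(C_\alpha)$ for all
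$\alpha\in\Sigma$. We claim that $Q(U)$ is an $\HH$-submodule of $E(U)$.

We have $\omega(z_1-z_l+k\kappa)=-(z_{l-1}-z_n+(1-k)\kappa)$. So $\omega$ permutes
$\Sigma$ up to sign, and $[\omega]^{\pm1}$ preserves $Q(U)$. Next let $f\in Q(U)$ and
\[
h=s_if=\sigma_if+\frac{f-\sigma_if}{a_i}=\frac{f+(a_i-1)\sigma_if}{a_i}.
\]
By $(C_{a_i})$ this is a polynomial. The vector $(f-\sigma_if)/a_i$ is
$\sigma_i$-invariant, so $h-\sigma_ih=\sigma_if-f$, and $h$ satisfies $(C_{a_i})$.
Now let $\alpha\in\Sigma$ and $\alpha\ne a_i$. Then $s_i(\alpha)\in\pm\Sigma$, except
for $\alpha=a_i+m\kappa=a_i-1$. In either case $(a_i-1)\sigma_if$ satisfies
$(C_\alpha)$. Since $a_i$ does not vanish identically on $\alpha=0$, so does $h$. This
proves the claim.

The module $Q(U)$ is finitely generated over $\C[z]$. It contains
$\bigl(\prod_{\alpha\in\Sigma}\alpha\bigr)\C[z]\otimes U$, so that $L(Q(U))=E(U)$. As
in Lemma~\ref{lem:leading}, $x_j$ preserves the degree and acts on leading terms as
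$1\otimes x_j$. Therefore $Q(U)\in\cO_\xi$, where $\Sy_n\xi$ is the set of joint
eigenvalues on $U$.

\emph{Step 3. Counting.} By (O1), (O3) and \eqref{eq:standard}, $Q(U)$ is a direct sum
of modules $I(U(\xi,\tau))$. By Step~1 there is only one summand, say
$Q(U)\simeq I(U^\flat)$, and the map $U\mapsto U^\flat$ is injective. It maps the
finite set of irreducible representations belonging to the orbit $\Sy_n\xi$ to itself,
so it is bijective.

Thus every irreducible representation has the form $U^\flat$. The isomorphism
$L(U^\flat)\simeq E(U)$ sends $1\otimes U^\flat$ into $\C[z]\otimes U$. Compose it with
the $\D$-linear maps $\sum_{\nu'}f_{\nu'}u_{\nu'}\mapsto f_\nu\cdot(\xi^\nu)^{-z/\kappa}$.
By Lemma~\ref{lem:dictionary} we obtain $\dim U^\flat$ solutions of
$\mathrm{qKZ}(U^\flat)$ of the required form, and their determinant is nonzero.
\end{proof}

\begin{remark}
Theorem~\ref{thm:integer} also classifies the subsystems for $1/\kappa\in\Z$. For each
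$\xi$ let $\mathcal V_\xi$ be the $\C$-span of the polynomial factors of the solutions
with exponential $\xi^{-z/\kappa}$. By the argument of Step~1, the subsystems are
exactly the spaces $\bigoplus_\xi\F\,\mathcal W_\xi$, where
$\mathcal W_\xi\subset\mathcal V_\xi$ are arbitrary complex subspaces. Together with
Theorem~\ref{thm:main}, this covers every $\kappa\in\C^\times$.
\end{remark}

\end{document}
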